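\documentstyle[prb,aps,multicol]{revtex}

\begin{document}
\draft

\title{Single hole quasiparticle weight in the $t-J$ model down to vanishing exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
The spectral function of one hole in the square-lattice $t-J$ model with exchange anisotropy $0\le\lambda\le1$ is studied rigorously and uniformly in the system size. For every $J/t>0$ and sufficiently small $\lambda$, the lower edge of the spectrum near the band minimum is proved to be a $\delta$-function of finite weight followed by a gap, although for $\lambda>0$ the hole has a sign problem. For all $\lambda$, including the isotropic model, the lowest energy at each momentum is proved to obey the Nagaoka-polaron law as $J/t\to0$, and its spectral weight to be at most $C\exp(-c\sqrt{t/J})$. Thus neither the $J^{2/3}$ law for the ground-state energy nor any power law for its weight extends to small $J$.
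\end{abstract}

\begin{multicols}{2}
\narrowtext

The motion of a vacancy through a lattice of spins has been studied since the 1960s, when it was realized that the vacancy favors ferromagnetism \cite{Nagaoka} and is confined by antiferromagnetic (AFM) order \cite{Bulaevskii,Brinkman}. The competition between these tendencies later became a basic question for the doped cuprates. It is strongest for $t>J$, where there is no small parameter in the Hamiltonian
\begin{eqnarray}
H&=&-t\sum_{<ij>,s}(c^{\dag}_{is}c_{js}+{\rm h.c.})+J\sum_{<ij>}v_{ij}\;,\nonumber\\
v_{ij}&=&s^z_is^z_j+\lambda(s^x_is^x_j+s^y_is^y_j)-{1\over4}n_in_j\;.
\label{tJ}
\end{eqnarray}
Here double occupancy is excluded, $t,J>0$, and $<ij>$ are the bonds of a periodic $L\times L$ lattice with even $L$. The value $\lambda=1$ gives the $t-J$ model and $\lambda=0$ the $t-J_z$ model.

Whether the hole is a quasiparticle is decided by the lower edge of the normalized spectral function
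\begin{equation}
A_{\bf k}(\omega)=\sum_s\langle0|c^{\dag}_{{\bf k}s}\,\delta(\omega-H+E_{\rm AF})\,c_{{\bf k}s}|0\rangle\;,
\label{A}
\end{equation}
where $|0\rangle$ is the undoped ground state and $E_{\rm AF}$ its energy. For $\lambda>0$ this state is unique, has $S^z=0$, and is invariant under the lattice symmetries and spin reversal \cite{Tasaki}. For $\lambda=0$ we take the even combination of the two N\'eel states. A quasiparticle produces a $\delta$-peak, whereas spin-charge separation would produce a power-law singularity. The self-consistent Born approximation gives a $\delta$-peak whose weight $Z$ vanishes as a power of $J/t$ \cite{Schmitt}. On the other side, the signs collected by the moving hole (phase strings) have been argued to force $Z=0$ \cite{Sheng}. Recent variational work based on these signs finds coherent and incoherent components of comparable weight on finite clusters \cite{Cui}.

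Monte Carlo calculations found a finite $Z$ for $J/t\ge0.6$ \cite{Brunner}. Mishchenko, Prokof'ev, and Svistunov \cite{MPS} extended this to $0.1\le J/t\le0.4$, resolving a sharp peak on lattices of up to $32\times32$ sites. Later simulations were interpreted in terms of a bound state of spin and charge \cite{Bohrdt}. Sorella obtained exact weights at two momenta for the supersymmetric point $J=2t$ \cite{Sorella}. For the $t-J_z$ model the peak is seen in Lanczos calculations and in approximate summations of paths \cite{Zhong,Chernyshev}. However, closed loops free the hole from its string \cite{Trugman}, and confinement alone does not establish a pole.

Thus the evidence for a $\delta$-peak at $t\gg J$ is numerical or approximate. We know of no proof, for any $\lambda$, that the peak survives the thermodynamic limit at arbitrary $J/t$.

The behavior at very small $J$ is also unsettled. The string picture gives an energy varying as $J^{2/3}$ \cite{Bulaevskii,Shraiman}, and the data of Ref.~\onlinecite{MPS} follow this law. Eventually the hole is expected to surround itself with a ferromagnetic bubble, whose energy varies as $J^{1/2}$. White and Affleck \cite{White} evaluated the bubble energy for $\lambda=0$ and $1$ and found numerical support for it below $J/t\approx0.02-0.03$, but did not derive a matching lower bound. At $J=0$, band tails were discussed in Ref.~\onlinecite{Brinkman}, and Zhong and Sorella \cite{Zhong} argued that in a N\'eel background the tail vanishes faster than any power.

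In this letter we prove three statements. They hold for all $L\ge L_0(J/t)$ with constants independent of $L$, and so apply in the thermodynamic limit.

(A) For every $J/t>0$ there are positive numbers $\lambda_0,q_0,z,\gamma$ such that, for $0\le\lambda\le\lambda_0$ and $|{\bf k}-(\pi,\pi)|\le q_0$,
\begin{equation}
A_{\bf k}(\omega)=Z\,\delta(\omega-\omega_{\bf k})+A^{\rm inc}_{\bf k}(\omega)\;,\qquad Z\ge z\;,
\label{resA}
\end{equation}
where $A^{\rm inc}_{\bf k}$ vanishes for $\omega<\omega_{\bf k}+\gamma$.

(B) Let $\epsilon_{\bf k}$ be the lowest one-hole eigenvalue of $H-E_{\rm AF}$ at momentum ${\bf k}$. As $J/t\to0$, uniformly in ${\bf k}$ and $0\le\lambda\le1$,
\begin{equation}
\epsilon_{\bf k}=-4t+\left[2j_0\sqrt{\pi\kappa}+o(1)\right]\sqrt{Jt}\;.
\label{resB}
\end{equation}
Here $j_0=2.4048\ldots$ is the first zero of the Bessel function ${\cal J}_0$, $Je_0$ is the undoped energy per site for $L\to\infty$, and $\kappa=-e_0-(1-\lambda)/2$.

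(C) There are absolute constants $C,c>0$ such that, for all ${\bf k}$, $0\le\lambda\le1$, and $\Delta\ge\sqrt{Jt}$,
\begin{equation}
I_{\bf k}(\Delta)\equiv\int_{\omega\le-4t+\Delta}A_{\bf k}(\omega)\,d\omega\le Ce^{-ct/\Delta}\;.
\label{resC}
\end{equation}
The exponent is of optimal order: for $\lambda=0$, ${\bf k}=(\pi,\pi)$, and $C\sqrt{Jt}\le\Delta\le t$, one has $I_{\bf k}(\Delta)\ge e^{-Ct/\Delta}$.

Statement (A) establishes the $\delta$-peak with no lower limit on $J/t$, at the price of strong anisotropy. We do not prove $Z>0$ at $\lambda=1$. The formula in (B) is the estimate of Ref.~\onlinecite{White}, with coefficients $9.22$ for $\lambda=1$ (where $e_0\approx-1.1694$) and $6.03$ for $\lambda=0$. What is added is a proof that it is asymptotically exact at every momentum. Since $-2\le e_0\le-1$, we have $1/2\le\kappa\le2$, and the coefficient is below $13$. Hence (B) and (C) show that at small $J/t$ the weight $Z_{\bf k}$ of the lowest level obeys
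\begin{equation}
Z_{\bf k}\le C\exp\left(-c\sqrt{t/J}\right)\;,
\label{resZ}
\end{equation}
in the isotropic model as well as the anisotropic one. Below, $C$ and $c$ are positive constants which may change from line to line.

We work in the basis $(-1)^{x_1+x_2}c_{x\sigma_x}|\sigma\rangle$, where $|\sigma\rangle$ is a half-filled configuration with the fermion operators in a fixed order. The spin of the removed electron is kept as a spectator which travels with the hole. This only doubles the one-hole space. A hop now interchanges the contents of two sites with amplitude $-t$, so that
\begin{eqnarray}
K&\equiv&H-E_{\rm AF}+4t=tD+V\;,\label{K}\\
D&=&\sum_bD_b\;,\qquad D_b=h_b(1-X_b)\;.\nonumber
\end{eqnarray}
Here $X_b$ is the interchange on the bond $b$, and $h_\Lambda$ projects on states with the hole in the set $\Lambda$. We write $D_\Lambda$ for the sum over bonds inside $\Lambda$. If $\Psi_x$ is the component of $\Psi$ with the hole at $x$, then $\langle D_b\rangle=\|\Psi_x-X_b\Psi_y\|^2$ for $b=<xy>$. Since $-1\le v_b\le0$, with $v_b=0$ next to the hole, a hole can only raise the exchange energy, and $V\ge0$. Equation (\ref{A}) is the spectral measure of $K-4t$ in the state
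\begin{equation}
\psi_{\bf q}=L^{-1}\sum_xe^{-i{\bf q}x}|x\rangle\otimes|0\rangle\;,\qquad{\bf q}={\bf k}-(\pi,\pi)\;.
\label{psiq}
\end{equation}

We shall often confine the hole to a square of side $a$ by the standard localization formula \cite{Cycon}. Let $\chi(x)\propto\prod_{i=1,2}\sin[\pi x_i/(a+1)]$ in the square and $\chi=0$ outside, with $\sum\chi^2=1$. Let $\chi_y$ be its translates, regarded as functions of the hole position. The sum $\sum_y\chi_yK\chi_y$ differs from $K$ only by a factor $\cos[\pi/(a+1)]$ in the hopping, whence
\begin{equation}
\sum_y\chi_yK\chi_y\le K+Ct/a^2\;.
\label{IMS}
\end{equation}
We also use the connectivity property behind Nagaoka's theorem \cite{Nagaoka,Tasaki}: hops inside a rectangle with sides of at least three sites connect all its one-hole configurations of equal $S^z$.

We begin the proof of (A) with $\lambda=0$ on the infinite lattice. Consider configurations which agree with one of the two N\'eel patterns outside a finite set, and let $m$ be their $S^z$ relative to that pattern. The potential $V$ equals $2J$ plus $J/2$ for each bond with parallel spins. Let $K_m$ be the operator $K$ on translation-invariant wave functions in the sector $m$, with the norm summed over classes of translates. Denote the bottom of its spectrum by $E(m)\ge0$, and define
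\begin{equation}
\Theta(m)=\min_{m'}\left[E(m')+2J\max(1,|m-m'|)\right]\;.
\label{Theta}
\end{equation}
This is the threshold for leaving flipped spins behind. The task is to show that $E(m)<\Theta(m)$.

One operation will be used repeatedly. Suppose a map between two sets of configurations commutes with the four hops, and the potential depends only on the image. Replace a wave function by the square root of the sum of its squared moduli over each preimage. This preserves the norm and the potential energy, and by the triangle inequality it does not increase $\langle D\rangle$. We call it folding. Folding over translations shows that any normalizable state in the sector $m$ has energy at least $E(m)$.

Call a configuration $r$-compact if it is a N\'eel pattern outside the square of radius $r$ around the hole. Fix an odd $a$, an integer $n\ge2\Theta(m)/J$, and $r=2a+n$. We claim that a translation-invariant state of the sector $m$ which vanishes on $r$-compact configurations has
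\begin{equation}
\langle K\rangle\ge\Theta(m)-Ct/a^2\;,
\label{far}
\end{equation}
both on the plane and on any sufficiently large torus. By Eq.~(\ref{IMS}) we may confine the hole to a square of side $a$ centered at the origin. The spins outside the square are then frozen, and each of their arrangements may be treated separately. Consider the rings $|y|_\infty=i$ with $a\le i\le a+n$. If each has a parallel bond along it, then $V\ge nJ/2\ge\Theta(m)$.

Otherwise some ring carries a N\'eel pattern. Continue this pattern outward to obtain a one-hole configuration on the plane, in some sector $m'$. Continue it inward to obtain an undoped configuration with $S^z=m-m'$. The potential is the sum of the two energies. The undoped configuration is not a N\'eel state, because the original one was not $r$-compact, so it has at least four parallel bonds. It also has at least $4|m-m'|$ of them, because the numbers of $\uparrow\uparrow$ and $\downarrow\downarrow$ bonds differ by $4S^z$. The one-hole part has energy at least $E(m')$, and Eq.~(\ref{far}) follows.

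There are finitely many $r$-compact classes, and $a$ is arbitrary. By the min-max principle, the spectrum of $K_m$ below $\Theta(m)$ therefore consists of isolated eigenvalues of finite multiplicity. If $E(m)<\Theta(m)$, connectivity and the Perron-Frobenius theorem make the ground state unique and strictly positive.

Next we compare neighboring sectors. Take a finitely supported trial state, localize it by Eq.~(\ref{IMS}) with large $a$, and flip one distant spin. This gives
\begin{equation}
E(m\pm1)\le E(m)+2J\;.
\label{Lip}
\end{equation}
The main point is that this inequality is strict whenever $E(m)<\Theta(m)$. The reason is that any weak attraction binds in two dimensions \cite{Simon}. To exploit this, note that for a real solution of $K\psi=E\psi$ and a real multiplier $\zeta$,
\begin{equation}
\langle\zeta\psi,(K-E)\zeta\psi\rangle={t\over2}\sum_{\sigma,\mu}\psi(\sigma)\psi(\sigma_\mu)\left[\zeta(\sigma)-\zeta(\sigma_\mu)\right]^2,
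\label{gsr}
\end{equation}
where $\sigma_\mu$ is obtained from the class $\sigma$ by a hop in the direction $\mu$.

Let $\psi$ be the normalized ground state of $K_m$. Enlarge the configuration space by marking one up spin, at position $y$, and let hops carry the mark with the spin. Choose $\zeta=g(y-x)$, where $x$ is the hole position and $g$ has finite support and equals $1$ for $|y-x|\le1$. A hop either shifts $y-x$ by a unit vector or exchanges the hole with the marked spin, and in the latter case $g$ does not change. The right side of Eq.~(\ref{gsr}), summed also over the mark, is thus at most $t\sum(\nabla g)^2$.

Now flip the marked spin. This raises $V$ by at most $2J$, and by at most $3J/2$ if the spin is next to the hole. Fix a class $\sigma_*$ with an up spin next to the hole. With the potential evaluated after the flip,
\begin{equation}
\langle\zeta\psi,[K-E(m)-2J]\zeta\psi\rangle\le t\sum(\nabla g)^2-{J\over2}\psi(\sigma_*)^2 .
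\label{bind}
\end{equation}
For $g(u)=1-\ln|u|/\ln\rho$ on $1\le|u|\le\rho$, and $g=0$ beyond, the first term is $O(t/\ln\rho)$. The right side is therefore negative for large $\rho$. Flipping the marked spin and erasing the mark commutes with hops, so folding gives $E(m-1)<E(m)+2J$. Marking a down spin gives the same for $m+1$.

Suppose now that $E(m)\ge\Theta(m)$ for some $m$. Then
\begin{equation}
E(m)\ge E(m')+2J|m-m'|
\label{contra}
\end{equation}
for some $m'\ne m$. Among the finitely many such $m'$, choose one with the least $E(m')$. It satisfies $E(m')<\Theta(m')$, since otherwise the triangle inequality would supply a solution of Eq.~(\ref{contra}) with still lower energy. Go from $m'$ to $m$ by repeated use of Eq.~(\ref{Lip}). The first step is strict, which contradicts Eq.~(\ref{contra}). Hence $E(m)<\Theta(m)$ for all $m$ and all $J/t$. In particular, $K_{-1/2}$ has an isolated ground state $\psi_0$, with positive amplitude on the class $o$ of the bare hole.

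This result carries over to large tori. Write $E=E(-1/2)$. Choose $a$ and $\gamma>0$ so that the right side of Eq.~(\ref{far}) exceeds $E+2\gamma$ and $K_{-1/2}$ has no other level up to $E+\gamma$. Let $\psi$ be a normalized real eigenvector on the torus with energy at most $E+\gamma$. Put $\zeta=\min(1,d/p)$, where $d$ is the number of hops needed to reach an $r$-compact class. Equations (\ref{far}) and (\ref{gsr}) give $\gamma\|\zeta\psi\|^2\le2t/p^2$, so the weight at $d\ge p$ is small uniformly in $L$.

The finitely many classes with $d\le p$ are the same on the plane and on a large torus. Any sequence of such eigenvectors with $L\to\infty$ thus has a subsequence converging in norm to an eigenvector of $K_{-1/2}$, which must be $\pm\psi_0$. Two orthogonal sequences cannot both do so. Conversely, truncating $\psi_0$ gives trial energies on the torus which tend to $E$. For large $L$ there is therefore exactly one level below $E+\gamma$. Its energy tends to $E$, and its weight to $\psi_0(o)^2>0$. The sector $m=1/2$ is the mirror image, so (A) holds for $\lambda=0$, ${\bf q}=0$.

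For $\lambda>0$ positivity is lost: one circuit of a plaquette, followed by one transverse exchange, restores the initial configuration with a negative weight. The perturbation is also extensive. We handle it by dressing the background. At fixed momentum the hole may be placed at the origin \cite{Zhong}, and $K$ becomes the spin operator
\begin{equation}
K_\lambda({\bf q})=V_0-J\sum_{b\ni0}v_b+4t-t\sum_\mu e^{i{\bf q}\mu}T_\mu X_{0\mu}\;.
\label{fiber}
\end{equation}
Here $T_\mu$ is a unit translation, the $v_b$ act on the spectator as on an ordinary spin, and $V_0(\lambda)$ is the undoped Hamiltonian minus $E_{\rm AF}$. The initial state is $|0\rangle$. We restrict to states with $S^z=0$ which are even under spin reversal. For $\lambda=0$, ${\bf q}=0$ this is the problem just solved.

Even states are labeled by their sets of parallel bonds. In these variables $V_0(0)$ describes independent two-level systems with splitting $J/2$. The transverse exchange is a sum of local terms of norm $\lambda J/2$, each acting on one bond and the six adjacent ones. For small $\lambda$ such a system has a unique ground state and a gap exceeding $J/4$, uniformly in $L$ \cite{BHM}. The physical bond configurations span an invariant subspace, which contains the ground state by continuity. So $V_0(\lambda)$ has this gap in the even sector.

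We now use quasi-adiabatic continuation \cite{BMNS} in the following form. Let $\Phi(O)=\int ds\,w(s)e^{isV_0}Oe^{-isV_0}$. The even weight $w$ has unit integral and decays faster than any power, and its Fourier transform vanishes for frequencies beyond $\pm J/4$. There is a unitary $U(\lambda)$, with $U(0)=1$, which commutes with translations, $S^z$, and spin reversal, transports the ground state, and obeys $\partial_\lambda(U^{\dag}V_0U)=U^{\dag}\Phi(\partial_\lambda V_0)U$. For an operator $O$ on a bond, $\|U^{\dag}OU-O\|\le C\lambda\|O\|$. Moreover, $U^{\dag}\Phi(O)U$ lies within $C\|O\|r^{-10}$ of an operator supported within distance $r$ of that bond. These locality bounds do not use the gap, which is needed only in the sector considered.

It follows that $U^{\dag}V_0(\lambda)U=V_0(0)+\sum_bY_b$, where
\begin{equation}
Y_b=J\int_0^\lambda d\lambda'\;U^{\dag}\,\Phi\!\left(\partial_\lambda v_b-\langle\partial_\lambda v_b\rangle\right)U\;,
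\end{equation}
and the average is over the ground state at $\lambda'$. Because of the gap, each $Y_b$ annihilates the even N\'eel state. This yields a relative bound of the type introduced in Ref.~\onlinecite{Zwolak}, as we now check.

Let $P_r$ project on configurations with no parallel bond within distance $r$ of $b$, and put $P_0=1$. The approximation to $Y_b$ of range $r$ annihilates the even N\'eel state up to $C\lambda Jr^{-10}$. It does so for each N\'eel pattern separately, since the two patterns are orthogonal outside its support. Hence $\|Y_bP_r\|\le C\lambda J(r+1)^{-10}$. Once $r$ covers the torus, $Y_bP_r=0$ in the even sector. The orthogonal projectors $\pi_r=P_{r-1}-P_r$ thus obey $\|\pi_rY_b\pi_s\|\le C\lambda J(rs)^{-5}$, and the Schwarz inequality gives $\pm Y_b\le C\lambda J\sum_rr^{-5}\pi_r$. Each $\pi_r$ is bounded by the number of parallel bonds within distance $r$ of $b$. Summing over $b$ costs a factor $Cr^2$, and we obtain $\pm\sum_bY_b\le C\lambda V_0(0)\le C\lambda K_0(0)$.

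The other terms of Eq.~(\ref{fiber}) change little in norm, so
\begin{equation}
\pm\left[U^{\dag}K_\lambda({\bf q})U-K_0(0)\right]\le C(\lambda+|{\bf q}|)\left[K_0(0)+t+J\right].
\end{equation}
The resolvents of the two operators at energy $-t-J$ therefore differ by $O(\lambda+|{\bf q}|)$ in norm, uniformly in $L$. The isolated level, its gap, and its eigenvector persist for small $\lambda$ and ${\bf q}$. Since $U^{\dag}|0\rangle$ is the even N\'eel state up to a phase, the weight stays bounded away from zero. This completes the proof of (A).

Statements (B) and (C) hold for all $\lambda$ and use no positivity of amplitudes. They rest on three operator inequalities. Divide a square $S$ of side $a\ge2\ell$ into $n=(a/\ell)^2$ blocks of side $\ell\ge3$. For a block $p$, let $\eta_p$ project on states in which the electrons of $p$ do not have maximal total spin. These projectors commute with each other and with the hole position. Put $F_S=\sum_p\eta_p$ and $f_S=F_S/n$, the fraction of blocks which are not ferromagnetic.

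Let $B$ be the union of two adjacent blocks. By connectivity, the zero modes of $D_B$ with the hole in $B$ are the states invariant under all permutations of the contents of $B$. Let $\Pi_B$ project on them, and put $\Pi_B^\perp=h_B-\Pi_B$. The problem in $B$ is finite dimensional, so our first inequality is
\begin{equation}
\Pi_B^\perp\le C_\ell D_B\;,\qquad{\rm with}\quad\eta_p\Pi_B=0\quad(p\subset B)\;,
\label{local}
\end{equation}
where $C_\ell$ depends only on $\ell$.

The second says that non-ferromagnetic blocks obstruct the hole:
\begin{equation}
h_Sf_S\le C_\ell\,a^2D_S\;.
\label{Poinc}
\end{equation}
We prove it by counting paths \cite{Diaconis}. Join $x\in S$ to $y\in S$ by a horizontal and then a vertical segment, and let $p(y)$ be the block containing $y$. Let $x'$ be the last site before the path enters $p(y)$, or $x'=x$ if $x\in p(y)$. Hops outside $p(y)$ commute with $\eta_{p(y)}$, and the path has fewer than $2a$ bonds. Therefore
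\[
\|\eta_{p(y)}\Psi_x\|^2\le2\|\eta_{p(y)}\Psi_{x'}\|^2+4a\sum_{b\in{\rm path}}\langle D_b\rangle\;.
\]
By Eq.~(\ref{local}), the first term is at most $C_\ell\sum_B\langle D_B\rangle$, summed over the at most four pairs $B\subset S$ containing $p(y)$. Now sum over $x$ and $y$. The left side gives $a^2\langle h_Sf_S\rangle$, and the first term gives at most $C_\ell a^2\langle D_S\rangle$. Each bond lies on at most $a^3$ paths, so the second term gives at most $4a^4\langle D_S\rangle$. This proves Eq.~(\ref{Poinc}).

The third inequality is the cost of ferromagnetic blocks, with or without a hole:
\begin{equation}
V/J\ge\kappa a^2(1-f_S)-Ca^2/\ell-2\ell^2\;.
\label{cost}
\end{equation}
Since $|v_b|\le1$, tiling shows that an undoped square or torus of side $a$ has ground energy $J[e_0a^2+O(a)]$. Bound the exchange energy outside $S$ by its undoped minimum, and bound $E_{\rm AF}$ from above by a product of ground states inside and outside $S$. Then drop the bonds between blocks. With $H_p=\sum_{b\subset p}v_b$, this gives
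\[
V/J\ge\sum_p(H_p-e_0\ell^2)-Ca^2/\ell\;,
\]
and each term of the sum is at least $-C\ell$.

For a block without the hole we can say more. Its states of maximal spin are uniform superpositions of all arrangements with given $S^z$, and ${\bf s}_i\cdot{\bf s}_j-1/4$ annihilates them. In such a state $\langle s_i^zs_j^z\rangle\ge-C/\ell^2$, so $\langle H_p\rangle\ge-(1-\lambda)\ell^2/2-C$. The Ising energies of disjoint bonds have covariance $O(\ell^{-2})$, as always in sampling without replacement, so the variance of $H_p$ is at most $C\ell^2$. Since $H_p$ conserves $S^z$, it follows that $\|\eta_pH_p(1-\eta_p)\|\le C\ell$. Hence $H_p-e_0\ell^2\ge\kappa\ell^2(1-\eta_p)-C\ell$. Omitting the first term for the block with the hole loses at most $2\ell^2$, and Eq.~(\ref{cost}) follows.

For the upper bound in (B) we take the bubble of Ref.~\onlinecite{White} and adapt it to a given momentum. In a disc of integer radius $r$, polarize the electrons along $s^x$ and give the hole the amplitude ${\cal J}_0(j_0|x|/r)$. Outside the disc, freeze six disjoint T-shaped patterns. Three are translates of the pattern with up spins at $(i,0)$, $|i|\le3r$, and down spins at $(0,i)$, $1\le i\le3r$. The other three are rotated by $90^\circ$. For the remaining spins, take an eigenvector of the reduced density matrix of $|0\rangle$ whose energy does not exceed the average. The boundary and the patterns involve $O(r)$ bonds, so
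\begin{equation}
\langle K\rangle\le[1+o(1)]\,tj_0^2/r^2+J\kappa\pi r^2+O(Jr)\;.
\end{equation}

Translate this state by $u\ne0$. If $|u|_\infty\le3r$, the two states have opposite frozen spins on at least three sites. If $|u|_\infty>3r$, the two holes are at least two steps apart. In either case the states are orthogonal, and no two-site term of $K$ connects them. The projection on any momentum therefore has the same energy. Minimizing over $r$ gives the upper bound in Eq.~(\ref{resB}).

For the lower bound we treat the coarse-grained $f_S$ as classical variables, in the spirit of rigorous work on trapping and on the strong-coupling polaron \cite{Donsker}. Put $R=(t/J)^{1/4}$, so that $t/R^2=JR^2=\sqrt{Jt}$. Fix $\beta\ge1$, $0<\delta<1/4$, and integers $\ell$ and $M$. Let $\rho$ be the least multiple of $\ell$ not smaller than $\beta R/M$. By Eq.~(\ref{IMS}), confine the hole to a square $\Lambda$ of side $M\rho$, and replace $V$ by the bound (\ref{cost}) for $\Lambda$. The total error is $\sqrt{Jt}\,[C/\beta^2+C\beta^2/\ell+o(1)]$.

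Divide $\Lambda$ into $M^2$ cells $S$ of side $\rho$. For integers $n_S$, define
\[
G_{\{n\}}=\prod_S\xi(f_S/\delta-n_S)\;,
\]
where $\xi(u)=\cos(\pi u/2)$ for $|u|\le1$ and $\xi=0$ otherwise. Then $\sum G^2=1$, and every $G$ commutes with the new potential. A hop affects at most two $\eta_p$, so $D_b$ splits into at most $16$ parts according to their initial and final values. In $\sum GD_bG$ each part is multiplied by $1-O(\ell^4/\delta^2\rho^4)$. Since $\sum_bh_b=4$, the resulting error in the energy is $O(t/R^4)$, which is negligible. It thus suffices to consider a normalized $\Psi$ in the range of one $G$.

Let $\Omega$ be the union of the cells with $n_S\le1$. In these cells $f_S\le2\delta$, and in all the others $f_S\ge\delta$. With $d=\langle D\rangle$, the quantity to be bounded from below is
\begin{equation}
td+J\kappa(1-2\delta)|\Omega|\;.
\label{red}
\end{equation}
We may assume $d\le C/R^2$ and $|\Omega|\le CR^2$, since otherwise there is nothing to prove. The function $u(x)=\|\Psi_x\|$ obeys $\sum(\nabla u)^2\le d$. By Eq.~(\ref{Poinc}), its weight outside $\Omega$ is
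\[
\nu\le C_\ell\,\rho^2d/\delta\le C_\ell\,\beta^2/(\delta M^2)\;,
\]
which is small for large $M$.

Put $\bar u=\max(u-\nu^{1/4}/R,\,0)$. This function is nonzero on at most $\nu^{1/2}R^2$ sites outside $\Omega$. It also satisfies $\|u-\bar u\|\le C\nu^{1/4}$ and $\sum(\nabla\bar u)^2\le d$. Interpolate it linearly on the triangles obtained by cutting each plaquette along a diagonal. The interpolation has the same gradient energy, and squared norm at least $\sum\bar u^2-Cd$. Its support has area at most $(1+1/\rho)^2|\Omega|+4\nu^{1/2}R^2$.

The Faber-Krahn inequality \cite{Henrot} states that $\int|\nabla u|^2\ge\pi j_0^2{\cal A}^{-1}\int u^2$ for a function supported on an area ${\cal A}$. It gives
\begin{equation}
d\,|\Omega|\ge\pi j_0^2-C\nu^{1/4}-o(1)\;.
\end{equation}
The sum (\ref{red}) is at least $2[Jt\kappa(1-2\delta)d|\Omega|]^{1/2}$. Taking in turn the limits $R\to\infty$, $M\to\infty$, $\delta\to0$, $\ell\to\infty$, and $\beta\to\infty$ completes the proof of (B).

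To prove (C) we show that a ferromagnetic region is exponentially rare in $|0\rangle$, and that the hole cannot build one quickly in imaginary time. Both steps use exponential weights, as in Ref.~\onlinecite{Combes}. From now on $\ell$ is a fixed constant, large enough that for all large $a$ Eq.~(\ref{cost}) implies
\begin{equation}
V\ge Ja^2(1/4-f_S/2)\;.
\label{cost2}
\end{equation}
Each bond touches at most two blocks. For $0\le\theta\le1$ we therefore have
\begin{equation}
\|e^{-\theta F_S}Ve^{\theta F_S}-V\|\le C\theta Ja^2\;.
\label{conjV}
\end{equation}

The operator $e^{-\theta F_S}Ve^{\theta F_S}$ annihilates the undoped state $\phi_\theta=e^{-\theta F_S}|0\rangle$. By Eqs.~(\ref{cost2}) and (\ref{conjV}), the mean of $f_S$ in this state is at least $1/2-C\theta$, and so exceeds $1/4$ for small $\theta$. Thus $\partial_\theta\ln\|\phi_\theta\|^2=-2n\langle f_S\rangle\le-n/2$, and
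\begin{equation}
\|e^{-\theta F_S}|0\rangle\|^2\le e^{-\theta n/2}\;.
\label{rare}
\end{equation}
Creating a hole affects only one $\eta_p$, and increases this bound by at most a factor $e^{2\theta}$.

Let $S_y$ run over all translates of $S$, each with its own blocks. Define $W_y=\exp(-\theta F_{S_y}-\varphi_y)$, where $\varphi_y$ is the distance from the hole to $S_y$ divided by $a$. Since $\sum_ye^{-2\varphi_y}\le Ca^2$, Eq.~(\ref{rare}) gives
\begin{equation}
\sum_y\|W_y\psi_{\bf q}\|^2\le Ca^2e^{-\theta n/2}\;.
\label{init}
\end{equation}

The key estimate is that, for a small but fixed $\theta$, the Hermitian part of the transformed Hamiltonian obeys
\begin{equation}
{\rm Re}\,(W_yKW_y^{-1})\ge-\Gamma\;,\qquad\Gamma=C(t/a^2+Ja^2)\;.
\label{key}
\end{equation}
A bound of order $\theta^2t$ would be immediate but useless. The improvement arises because a hop in ferromagnetic surroundings does not change $F_S$.

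To see this, extend the grid of blocks by one layer beyond $S_y$, and drop the index $y$. The operator $D_b$ commutes with $F_S$ unless $b$ joins two different blocks, at least one of them in $S$. In that case let $B$ be their union. Both $D_b$ and the projectors $\eta_p$, $p\subset B$, annihilate $\Pi_B$. Hence
\[
e^{-\theta F_S}D_be^{\theta F_S}=D_b+O_b\;,\qquad O_b=\Pi_B^\perp O_b\Pi_B^\perp\;,
\]
with $\|O_b\|\le C\theta$. The function $\varphi$ varies by at most $C/a$ over $B$. After subtracting a constant from it, we have $\|\Pi_B^\perp e^{\pm\varphi}\Psi\|\le\|\Pi_B^\perp\Psi\|+C\|h_B\Psi\|/a$. Equation (\ref{local}) then gives
\[
|\langle e^{-\varphi}O_be^{\varphi}\rangle|\le C\theta\left(\langle D_B\rangle+\langle h_B\rangle/a^2\right).
\]
For every bond, ${\rm Re}\,(e^{-\varphi}D_be^{\varphi})\ge D_b-Ch_b/a^2$, because the hopping is only multiplied by $\cosh\nabla\varphi$. Summing over bonds, we find ${\rm Re}\,(WDW^{-1})\ge(1-C\theta)D-C/a^2$. Fix $\theta$ so that $C\theta\le1$ and Eq.~(\ref{rare}) holds. Together with Eq.~(\ref{conjV}) and $V\ge0$, this proves Eq.~(\ref{key}).

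Now let $\psi(\tau)=e^{-\tau K}\psi_{\bf q}$ and ${\cal N}(\tau)=\|\psi(\tau)\|^2$. By Eq.~(\ref{key}), each $\|W_y\psi(\tau)\|^2$ grows at most as $e^{2\Gamma\tau}$. Distinguishing the cases $f_S\ge1/8$ and $f_S<1/8$, we have
\[
h_{S_y}\le8h_{S_y}f_{S_y}+e^{\theta n/4}W_y^2\;.
\]
Sum this over $y$, using Eq.~(\ref{Poinc}), $\sum_yh_{S_y}=a^2$, and $\sum_yD_{S_y}\le a^2K/t$. Take the expectation value in $\psi(\tau)$ and insert Eq.~(\ref{init}). With $\alpha=ct/a^2$, the result is
\[
{\cal N}\le\alpha^{-1}\langle\psi(\tau),K\psi(\tau)\rangle+Ce^{-\theta n/4+2\Gamma\tau}\;.
\]
Since $\langle\psi,K\psi\rangle=-\dot{\cal N}/2$, integration gives
\begin{equation}
{\cal N}(\tau)\le e^{-2\alpha\tau}+Ce^{-\theta n/4+2\Gamma\tau}\;.
\label{decay}
\end{equation}

We may assume that $t/\Delta$ is large, since otherwise Eq.~(\ref{resC}) holds by the choice of $C$. Let $a$ be the largest multiple of $\ell$ for which $\alpha\ge2\Delta$. Then $n\ge ct/\Delta$, and $\Delta\ge\sqrt{Jt}$ implies $\Gamma\le C_1\Delta$. Use $I_{\bf k}(\Delta)\le e^{2\Delta\tau}{\cal N}(\tau)$ at the time given by $\Delta\tau=\theta n/[16(C_1+1)]$. Both terms of Eq.~(\ref{decay}) then contribute at most $Ce^{-cn}$, which is Eq.~(\ref{resC}).

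For the converse bound take $\lambda=0$, ${\bf q}=0$. All matrix elements of $e^{-\tau K}$ are nonnegative. So $G(\tau)=\langle\psi_{\bf q},e^{-\tau K}\psi_{\bf q}\rangle$ is at least the return amplitude of a bare hole confined to a square of odd side $a$ centered on it. In this problem there are at most $1/w\equiv a^22^{a^2}$ configurations, and $V\le2Ja^2$. The function $\chi(x)$, taken independent of the spins, is an eigenvector of the confined $D$ with eigenvalue at most $2\pi^2/a^2$. It is largest at the center, so its normalized weight on the initial configuration is at least $w$. Hence
\[
G(\tau)\ge w\exp[-\tau(2\pi^2t/a^2+2Ja^2)]\;.
\]
Choose the least odd $a$ with $a^2\ge8\pi^2t/\Delta$. For $\Delta\ge C\sqrt{Jt}$ this gives $G(\tau)\ge we^{-\tau\Delta/2}$. On the other hand, $G(\tau)\le I_{\bf k}(\Delta)+e^{-\tau\Delta}$. Setting $e^{-\tau\Delta/2}=w/2$ yields $I_{\bf k}(\Delta)\ge w^2/4\ge e^{-Ct/\Delta}$, and (C) is proved.

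The last bound places the $t-J_z$ peak at ${\bf k}=(\pi,\pi)$ within $C\sqrt{Jt}$ of $-4t$. Its weight is therefore positive for every $J$, yet obeys Eq.~(\ref{resZ}). For any $\lambda$, Eq.~(\ref{resC}) shows that a peak of weight $(J/t)^p$ must lie at least $ct/[p\ln(t/J)]$ above $-4t$ at small $J$. This is far above the lowest level of the same momentum. The peak followed in Ref.~\onlinecite{MPS} thus cannot both remain the ground state and keep a power-law weight. There is no conflict with those simulations, which stop at $J/t=0.1$, well above the crossover estimated in Ref.~\onlinecite{White}.

Our results have clear limits. The numbers $\lambda_0$ and $q_0$ in (A) depend on $J/t$ and are not estimated, and the momentum $(\pi/2,\pi/2)$ is covered only by (B) and (C). Statement (A) shows that phase strings do not by themselves force $Z=0$, but its proof needs the magnon gap. For the isotropic model we have determined the threshold of the one-hole spectrum and bounded the weight near it from above. Whether that weight is strictly positive remains open.

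\end{multicols}

\end{document}
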